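\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\begin{center}
{\LARGE A short proof of the law of the iterated logarithm for the periodogram}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract}

\bigskip

Cuny, Merlev\`ede and Peligrad showed that, under a logarithmic projective condition, the periodogram of a stationary ergodic sequence obeys a law of the iterated logarithm at almost every frequency. We give a short proof of their theorem, including the description of the limit points of the Fourier transform. It rests on Parseval's identity, Birkhoff's theorem and Stout's law for real martingales. The main step is a deterministic inequality, obtained by averaging a dyadic decomposition over the translates of the grid. As a complement, we use the Carleson--Hunt inequality to remove the extra moment assumption from their second theorem.

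\section{Introduction}

Let $(X_k)_{k\in\mathbb Z}$ be a centered, square integrable, stationary sequence. Its finite Fourier transform and its periodogram at the frequency $t$ are
\[
S_n(t)=\sum_{k=1}^n \e^{ikt}X_k\,,\qquad I_n(t)=\frac{|S_n(t)|^2}{2\pi n}\,.
\]
Peligrad and Wu \cite{PW} proved that, for a regular ergodic sequence, $S_n(t)/\sqrt n$ is asymptotically normal for almost every $t$. Cuny, Merlev\`ede and Peligrad \cite{CMP} found the corresponding law of the iterated logarithm: if $X_k$ becomes unpredictable from the past at a logarithmic rate, then $\limsup_n I_n(t)/\log\log n$ is almost surely the value at $t$ of the spectral density.

The proof in \cite{CMP} approximates $S_n(t)$ by a martingale, which is constructed in \cite{PW} with Carleson's theorem. The martingale is handled by results of Heyde and Scott \cite{HS}, ergodic theorems for rotated averages and an almost sure Cram\'er--Wold device. The deepest step is the almost sure bound on the remainder. It is taken from an ergodic theorem with rate of Cuny \cite{Cuny}, which relies on spectral theory and on the operator power series studied by Zhao and Woodroofe \cite{ZW}, following Derriennic and Lin \cite{DL}.

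We keep the martingale and dispense with all these tools. The martingale is defined by an orthogonal series. Its limit points are read off from the scalar theorem of Stout \cite{Stout}. The remainder is bounded pointwise by a single ergodic sum, through the elementary Lemma \ref{grid}, and Birkhoff's theorem concludes.

Several ideas are borrowed. The second moment of the remainder is computed as in \cite{CMP}, where the product with a rotation of the circle is also used. Adding an independent coordinate in order to fill the disc of limit points is a device of Finkelstein \cite{Fin}. Dyadic chaining goes back to Rademacher and Menshov. Wu \cite{Wu} applied it to martingale remainders on a fixed grid, under stronger conditions. Averaging over translated grids is familiar in harmonic analysis (see \cite{GJ}). Here it turns the chaining bound into an ergodic sum, which Zhao and Woodroofe reach only after solving an operator equation.

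We state the results in Section \ref{results} and prove them in Section \ref{proofs}. Section \ref{example} illustrates them on linear processes, and the Appendix contains a standard fact on ergodicity.

\section{Main results}\label{results}

The setting is that of \cite{CMP}. The probability space $(\Omega,\mathcal A,\PP)$ is countably generated, and $\theta$ is an invertible, bi-measurable, measure-preserving map of $\Omega$. A $\sigma$-algebra $\F_0\subseteq\theta^{-1}(\F_0)$ defines the filtration $\F_k=\theta^{-k}(\F_0)$. We write $\E_k=\E(\cdot\,|\F_k)$ and $P_k=\E_k-\E_{k-1}$. The variable $X_0\in\LL^2(\PP)$ is real, centered and $\F_0$-measurable, and $X_k=X_0\circ\theta^k$. Dependence is measured by the non-increasing sequence
\[
\rho_k=\|\E_0(X_k)\|_2^2=\|\E_{-k}(X_0)\|_2^2\,.
\]
A spectral density is an integrable $f\ge0$ such that $\E(X_0X_j)=\int_0^{2\pi}\e^{ijt}f(t)\,dt$ for all $j\in\mathbb Z$. We identify $\mathbb C$ with $\mathbb R^2$.

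The following statement is Theorem 1 of \cite{CMP}.

\begin{theorem}\label{main}
Let $\theta$ be ergodic and suppose that
\begin{equation}\label{cond1}
\sum_{k\ge2}\frac{\log k}{k}\,\rho_k<\infty\,.
\end{equation}
Then $(X_k)$ has a spectral density $f$. For almost every $t\in[0,2\pi)$, with probability one, the sequence $\big(S_n(t)/\sqrt{2n\log\log n}\big)_{n\ge3}$ is bounded and its set of limit points is the disc $\{z\in\mathbb C:|z|^2\le\pi f(t)\}$. Consequently, for almost every $t$,
\[
\limsup_{n\to\infty}\frac{I_n(t)}{\log\log n}=f(t)\qquad\PP\text{-a.s.}
\]
\end{theorem}

Cuny \cite{CunyMW} later proved the law of the iterated logarithm under the Maxwell--Woodroofe condition. Checking that condition by integration in $t$ requires $\sum_k\sqrt{\rho_k}/k<\infty$, which is more than \eqref{cond1}.

If one is willing to use the Carleson--Hunt inequality, a different chaining gives a stronger result.

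\begin{theorem}\label{second}
Theorem \ref{main} remains true when \eqref{cond1} is replaced by
\begin{equation}\label{cond2}
\sum_{k\ge3}\frac{\rho_k}{k\log\log k}<\infty\,.
\end{equation}
\end{theorem}

Theorem 2 of \cite{CMP} gives this under the additional assumption that $X_0^2L(X_0)/L(L(X_0))$ is integrable, where $L(x)=\log(\e+|x|)$. The proof of Theorem \ref{main} does not use Theorem \ref{second}.

\section{Proofs}\label{proofs}

Let $\lambda$ be the normalized Lebesgue measure on the circle $\T=[0,2\pi)$. The norm of $\LL^2(\lambda\otimes\PP)$ is denoted by $\|\cdot\|$, and that of $\LL^2(\PP)$ by $\|\cdot\|_2$.

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} Since $(\rho_k)$ is monotone, \eqref{cond1} forces $\rho_k\to0$. Hence $X_0$ is the orthogonal sum of the $P_{-k}(X_0)$, $k\ge0$. As $\|P_0(X_k)\|_2=\|P_{-k}(X_0)\|_2$, the orthogonal series
\[
D(t)=\sum_{k\ge0}\e^{ikt}P_0(X_k)
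\]
converges in $\LL^2(\lambda\otimes\PP)$, and $\|D\|=\|X_0\|_2$. A subsequence of its partial sums converges in $\LL^2(\PP)$ for almost every $t$. For such $t$, we may take $D(t)$ to be $\F_0$-measurable, and $\E_{-1}(D(t))=0$. By Parseval's identity and stationarity,
\[
\int \e^{ijt}\,\E|D(t)|^2\,d\lambda(t)=\sum_{k\ge0}\E\big(P_{-k}(X_0)P_{-k}(X_j)\big)=\E(X_0X_j)\,.
\]
Thus $f(t)=\E|D(t)|^2/(2\pi)$ is a spectral density. Put
\[
M_n(t)=\sum_{k=1}^n\e^{ikt}D(t)\circ\theta^k\,,\qquad R_n(t)=S_n(t)-M_n(t)\,,\qquad R_0(t)=0\,.
\]
Since $\E|D(t)|^2/2=\pi f(t)$, the theorem is the conjunction of the next two propositions.

\begin{proposition}\label{remainder}
Under \eqref{cond1}, for almost every $t$, $R_n(t)=o(\sqrt{n\log\log n})$ $\PP$-a.s.
\end{proposition}

\begin{proposition}\label{mart}
Let $\theta$ be ergodic. The following holds for every $t$ outside a countable set. Let $d\in\LL^2(\PP)$ be complex and $\F_0$-measurable, with $\E_{-1}(d)=0$, and let $\sigma=(\E|d|^2/2)^{1/2}$. Then, $\PP$-a.s., the sequence
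\[
Z_n=\frac1{\sqrt{2n\log\log n}}\sum_{k=1}^n\e^{ikt}\,d\circ\theta^k\,,\qquad n\ge3\,,
\]
is bounded and its set of limit points is $\{z\in\mathbb C:|z|\le\sigma\}$.
\end{proposition}

The first proposition rests on an inequality for numerical sequences.

\begin{lemma}\label{grid}
Let $(s_k)_{k\ge0}$ be complex numbers and $(w_r)_{r\ge0}$ positive numbers. If $2^N\le n<2^{N+1}$, then
\[
|s_n-s_0|^2\le2\Big(\sum_{r=0}^N\frac1{w_r}\Big)\sum_{k=0}^{n-1}\sum_{r=0}^N\frac{w_r}{2^r}\,|s_{k+2^r}-s_k|^2\,.
\]
\end{lemma}

\noindent\textbf{Proof.} Fix an integer $u$, and consider the intervals $[k,k+2^r)\subseteq[0,n)$ with $r\ge0$ and $k\equiv u\pmod{2^r}$. They have $r\le N$, and any two are nested or disjoint. The maximal ones partition $[0,n)$. At most two of these have a given length, because among the intervals of length $2^r$, each one except possibly the first and the last merges with a neighbor into an interval of the family. Write $s_n-s_0$ as the sum of the increments over this partition. The Cauchy--Schwarz inequality gives
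\[
|s_n-s_0|^2\le\Big(\sum_{r=0}^N\frac2{w_r}\Big)\sum_{k=0}^{n-1}\sum_{r=0}^N\mathbf 1_{\{k\equiv u\ (\mathrm{mod}\ 2^r)\}}\,w_r\,|s_{k+2^r}-s_k|^2\,.
\]
Now average over $u\in\{0,\dots,2^N-1\}$. The indicator has mean $2^{-r}$. \hfill$\square$

\medskip

\noindent\textbf{Proof of Proposition \ref{remainder}.} We have $\e^{i\ell t}D(t)\circ\theta^\ell=\sum_{k\ge1}\e^{ikt}P_\ell(X_k)$ for $\ell\ge1$, since $P_\ell(X_k)=0$ when $k<\ell$. Summing over $\ell\le n$, we obtain
\[
R_n(t)=\sum_{k=1}^n\e^{ikt}\,\E_0(X_k)-\sum_{k>n}\e^{ikt}\big(\E_n(X_k)-\E_0(X_k)\big)\,.
\]
By Parseval's identity, and because $\rho_k\to0$,
\begin{equation}\label{norm}
\|R_n\|^2=\sum_{k=1}^n\rho_k+\sum_{k>n}(\rho_{k-n}-\rho_k)=2\sum_{k=1}^n\rho_k\,.
\end{equation}
Therefore, by \eqref{cond1},
\[
\sum_{r\ge0}\frac{r+1}{2^r}\,\|R_{2^r}\|^2=2\sum_{k\ge1}\rho_k\sum_{r:\,2^r\ge k}\frac{r+1}{2^r}\le C\sum_{k\ge1}\frac{\log(k+1)}k\,\rho_k<\infty\,.
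\]
A convergent series of nonnegative terms still converges after multiplication by a sequence that tends slowly enough to infinity. So there are $w_r>0$ with $w_r/(r+1)\to\infty$ such that
\[
G_t=\sum_{r\ge0}\frac{w_r}{2^r}\,|R_{2^r}(t)|^2
\]
is $\lambda\otimes\PP$-integrable. Fix $t$ with $\E(G_t)<\infty$; almost every $t$ has this property. From the definition of $R_n$,
\begin{equation}\label{cocycle}
|R_{k+m}(t)-R_k(t)|=|R_m(t)|\circ\theta^k\,.
\end{equation}
Lemma \ref{grid} with $s_k=R_k(t)$ then yields
\[
|R_n(t)|^2\le2\Big(\sum_{0\le r\le\log_2n}\frac1{w_r}\Big)\sum_{k=0}^{n-1}G_t\circ\theta^k\,.
\]
The first sum is $o(\log\log n)$ by the choice of $(w_r)$. The second is almost surely $O(n)$ by Birkhoff's theorem. \hfill$\square$

\medskip

\noindent\textbf{Proof of Proposition \ref{mart}.} We use Stout's theorem \cite{Stout}: \emph{if $(\eta_k)$ is a stationary ergodic sequence of real martingale differences with $\E(\eta_1^2)=\sigma^2<\infty$, then $\limsup_n(\eta_1+\dots+\eta_n)/\sqrt{2n\log\log n}=\sigma$ almost surely.}

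Enlarge $\Omega$ by a uniform variable $u\in\T$ and a sequence $(\varepsilon_k)_{k\in\mathbb Z}$ of fair signs, all independent of each other and of $\mathcal A$. Define
\[
\xi_k=\big(\e^{i(u+kt)}\,d\circ\theta^k,\ \sigma\varepsilon_k\big)\in\mathbb C\times\mathbb R=\mathbb R^3\,.
\]
These are martingale differences for the filtration generated by $u$, $\F_k$ and $(\varepsilon_j)_{j\le k}$. By Lemma \ref{ergodic}, they form a stationary ergodic sequence for all $t$ outside a countable set that depends only on $\theta$. Integrating first in $u$ and $\varepsilon_0$, we see that $\E\langle a,\xi_0\rangle^2=\sigma^2$ for every unit vector $a\in\mathbb R^3$.

Let $V_n=(\xi_1+\dots+\xi_n)/\sqrt{2n\log\log n}$. By Stout's theorem, almost surely, $\limsup_n\langle a,V_n\rangle=\sigma$ for all $a$ in a countable dense subset of the unit sphere that contains the basis vectors and their opposites. Then $(V_n)$ is bounded, and its compact set $K$ of limit points satisfies
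\[
\max_{x\in K}\,\langle a,x\rangle=\sigma\,,
\]
first for these $a$ and then, by continuity, for every unit vector $a$. Hence $K$ lies in the closed ball of radius $\sigma$. In this ball only $x=\sigma a$ satisfies $\langle a,x\rangle=\sigma$, so $K$ contains the whole sphere of radius $\sigma$. The projection of $K$ on $\mathbb C$ is thus the disc $\{|z|\le\sigma\}$. As $(V_n)$ is bounded, this projection is the set of limit points of $(\e^{iu}Z_n)$. The disc is invariant under rotations, so it is also the set of limit points of $(Z_n)$. \hfill$\square$

\medskip

The proof of Theorem \ref{main} is complete.

\bigskip

\noindent\textbf{Proof of Theorem \ref{second}.} Condition \eqref{cond2} also forces $\rho_k\to0$, and nothing else was used to construct $D$ and $f$ or to prove \eqref{norm} and \eqref{cocycle}. So we only need to show that $R_n=o(\sqrt{n\log\log n})$ $\lambda\otimes\PP$-a.e. We use the Carleson--Hunt inequality \cite{Ca,Hunt}: \emph{there is a constant $C$ such that, for all $n$ and all complex $c_1,\dots,c_n$,}
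\[
\int\max_{\ell\le n}\Big|\sum_{k=1}^\ell c_k\e^{ikt}\Big|^2d\lambda(t)\le C\sum_{k=1}^n|c_k|^2\,.
\]
As in \cite{CMP}, we combine it with conditioning on the distant past. The truncation of $X_0$ made there is replaced by chaining along the scales $m_0=1$ and $m_s=2^{2^s}$, $s\ge1$. Below, $C$ may depend on $\|X_0\|_2$. Put
\[
h_s=\sqrt{m_s}\,,\qquad\delta_s=\rho_{h_s}+\frac1{h_s}\,,\qquad W_{s,n}=\max\{|R_\ell|:0\le\ell\le n,\ m_s\text{ divides }\ell\}\,.
\]
For $s\ge2$, the sum of $1/(k\log\log k)$ over $h_{s-1}<k\le h_s$ is at least a constant times $2^s/s$. Since $(\rho_k)$ is monotone, \eqref{cond2} gives
\begin{equation}\label{delta}
\sum_{s\ge1}\frac{2^s}s\,\delta_s<\infty\,.
\end{equation}

\noindent\textit{Step 1: A maximal inequality.} We claim that
\begin{equation}\label{max}
\|W_{s,n}\|^2\le Cn\,\delta_s\,.
\end{equation}
Write $X_0=X_0'+X_0''$ with $X_0'=\E_{-h_s}(X_0)$. The construction of $D$ and $R_\ell$ is linear in $X_0$ and applies to both terms, so $R_\ell=R_\ell'+R_\ell''$. We have $\|D'\|^2=\|X_0'\|_2^2=\rho_{h_s}$. The Carleson--Hunt inequality for $S_\ell'$ and Doob's inequality for $M_\ell'$ give $\|\max_{\ell\le n}|R_\ell'|\,\|^2\le Cn\rho_{h_s}$. Next, $\E_{-k}(X_0'')=0$ for $k\ge h_s$, so \eqref{norm} gives $\|R_\ell''\|^2\le2h_s\|X_0\|_2^2$ for every $\ell$. Summing this over the at most $n/h_s^2$ multiples of $m_s$ in $[1,n]$, we get \eqref{max}.

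\medskip

\noindent\textit{Step 2: The largest scale.} For $r\ge2$ let $q(r)=\lfloor\log_2r\rfloor$, so that $m_{q(r)}\le2^r$. By \eqref{max} and \eqref{delta},
\[
\sum_{r\ge2}\frac{\|W_{q(r),2^{r+1}}\|^2}{2^r\log r}\le C\sum_{q\ge1}\frac{2^q}q\,\delta_q<\infty\,.
\]
Hence $W_{q(r),2^{r+1}}=o(\sqrt{2^r\log r})$ a.e.

\medskip

\noindent\textit{Step 3: The smaller scales.} Let $U_s=W_{s,m_{s+1}}$. A nonnegative variable $Y$ satisfies $\sum_{j\ge1}\PP(Y>j)\le\E(Y)$. Applying this on the product space, and using \eqref{max} and \eqref{delta}, we get
\[
\sum_{s\ge0}\sum_{j\ge1}(\lambda\otimes\PP)\Big(U_s\circ\theta^{jm_{s+1}}>\frac{\sqrt{jm_{s+1}}}{(s+1)^2}\Big)\le C\sum_{s\ge0}(s+1)^4\delta_s<\infty\,.
\]
By the Borel--Cantelli lemma, there is an a.e.\ finite $\Gamma$ such that $U_s\circ\theta^\ell\le\Gamma\sqrt\ell/(s+1)^2$ for all $s\ge0$ and all positive multiples $\ell$ of $m_{s+1}$.

Now let $2^r\le n<2^{r+1}$ with $r\ge2$, and put $q=q(r)$ and $n_s=m_s\lfloor n/m_s\rfloor$. Then $n_0=n$. For $s<q$, the integer $n_{s+1}\le n$ is a positive multiple of $m_{s+1}$, and $n_s-n_{s+1}$ is a multiple of $m_s$ in $[0,m_{s+1})$. By \eqref{cocycle},
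\[
|R_n|\le|R_{n_q}|+\sum_{s<q}U_s\circ\theta^{n_{s+1}}\le W_{q,2^{r+1}}+2\Gamma\sqrt n\,.
\]
By Step 2, this is $o(\sqrt{n\log\log n})$ a.e. \hfill$\square$

\section{An example}\label{example}

Let $\theta$ be ergodic, and let $\eta_k=\eta_0\circ\theta^k$ be real martingale differences for $(\F_k)$ with unit variance. For a real sequence $(a_j)\in\ell^2$, consider the linear process $X_k=\sum_{j\ge0}a_j\eta_{k-j}$. Here $\rho_k=\sum_{j\ge k}a_j^2$ and $2\pi f(t)=|\sum_{j\ge0}a_j\e^{ijt}|^2$. Conditions \eqref{cond1} and \eqref{cond2} become, respectively,
\[
\sum_{j\ge2}a_j^2(\log j)^2<\infty\qquad\text{and}\qquad\sum_{j\ge3}a_j^2\,\frac{\log j}{\log\log j}<\infty\,.
\]
By Theorem \ref{second}, the latter suffices, with no moment of $\eta_0$ beyond the second.

\section{Appendix}

\subsection{A fact from ergodic theory}

\begin{lemma}\label{ergodic}
Let $\theta$ be ergodic. For every $t$ outside a countable set, the product of the rotation $u\mapsto u+t$ of $\T$, of $\theta$ and of the Bernoulli shift on $\{-1,1\}^{\mathbb Z}$ is ergodic.
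\end{lemma}

\noindent\textbf{Proof.} Eigenfunctions of $\theta$ with distinct eigenvalues are orthogonal, and $\LL^2(\PP)$ is separable, so there are at most countably many eigenvalues. Discard the countably many $t$ for which $\e^{-imt}$ is an eigenvalue for some integer $m\ne0$. Let $g(u,\omega)=\sum_m\e^{imu}g_m(\omega)$ be square integrable and invariant under $(u,\omega)\mapsto(u+t,\theta\omega)$. Then $g_m\circ\theta=\e^{-imt}g_m$, so $g_m=0$ for $m\ne0$ and $g_0$ is constant. The product of the first two maps is therefore ergodic. The Bernoulli shift is mixing, and the product of an ergodic map with a mixing one is ergodic \cite[Section 2.6]{Pe}. \hfill$\square$

\end{document}
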